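\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\Reg}{Reg}

\title{A Short Proof of the Normality Criterion for Rudin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{EK}, Eisworth and Kojman proved that the generalized Rudin space $X(\mu,\delta)$ is normal exactly when $\pp(\nu)<\delta$ for all cardinals $\nu\in(\mu,\delta)$ of countable cofinality. We give a simpler proof, in which both directions come from one monotone map between products of regular cardinals and one interleaving argument. No earlier theorem about Rudin spaces is assumed, and scales of length $\delta^+$ are not needed. The only results quoted are Shelah's formula $\cf(\prod A)=\max\pcf A$ and his No Holes theorem.
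\end{abstract}
\maketitle

\section{Introduction}

Rudin's Dowker space~\cite{Rudin} consists of those points of the box product $\prod_{0<n<\omega}(\omega_n+1)$ whose coordinates have uncountable cofinalities, bounded below $\aleph_\omega$. Dropping the bound gives a larger space, which is ultraparacompact. Rudin's space is normal because its disjoint closed subsets have disjoint closures in the larger space; see Hart~\cite{Hart}.

Kojman~\cite{Kojman} carried this construction to other cardinals. Let $\mu<\delta$ be infinite cardinals with $\cf(\delta)=\aleph_0$, and let $\overline\kappa=\langle\kappa_n:n<\omega\rangle$ be any sequence of regular cardinals in $(\mu,\delta)$ with supremum $\delta$. Give the sets
\begin{align*}
X'(\mu,\overline\kappa)&=\Bigl\{x\in\prod_{n<\omega}(\kappa_n+1):\cf(x(n))>\mu\text{ for all }n\Bigr\},\\
X(\mu,\overline\kappa)&=\Bigl\{x\in X'(\mu,\overline\kappa):\sup_{n<\omega}\cf(x(n))<\delta\Bigr\}
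\end{align*}
the box topology. Eisworth, Kojman, Lambie-Hanson, and Marun~\cite{EKLM} showed that, up to homeomorphism, the second space is determined by $\mu$ and $\delta$, so it is denoted by $X(\mu,\delta)$. Kojman found a sufficient condition for its normality, and Eisworth and Kojman then obtained the exact criterion.

\begin{theorem}[Eisworth--Kojman \cite{EK}]\label{thm:main}
For infinite cardinals $\mu<\delta$ with $\cf(\delta)=\aleph_0$, the following are equivalent:
\begin{enumerate}
\item $X(\mu,\delta)$ is normal;
\item $\max\pcf A<\delta$ whenever $A\subseteq\Reg\cap(\mu,\delta)$ is nonempty and countable and $\sup A<\delta$;
\item $\pp(\nu)<\delta$ whenever $\nu\in(\mu,\delta)$ is a cardinal of countable cofinality.
\end{enumerate}
\end{theorem}

The proof in~\cite{EK} obtains normality by reducing to Kojman's theorem, using inverse monotonicity of $\pp$ and the homeomorphism theorem of~\cite{EKLM}. For nonnormality, it uses Shelah's scale theorem and inverse monotonicity to produce two scales of length $\delta^+$. It normalizes their values, pairs them, allows modifications modulo two ideals, and takes the closure of the resulting ``diagonal''.

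We replace this with a single observation. If $B$ is a countable subset of $\pcf A$, then there is a monotone map
\[
\rho:\prod A\longrightarrow\prod B
\]
with cofinal range. When (3) fails, we can take $A$ bounded in $\delta$ and $B$ cofinal in $\delta$. The region above the graph of $\rho$ is then a closed set which cannot be separated from the face where the $A$-coordinates are maximal. When (2) holds, the same map gives the bound $\cf(\prod B)\leq\cf(\prod A)$ needed for normality. In both cases the common closure point that finishes the argument is supplied by Lemma~\ref{lem:interleave}. We prove normality from scratch, and both directions are proved for every $\overline\kappa$, so neither Kojman's theorem nor the homeomorphism theorem is used.

Several ingredients are not new. The contrast of a face with a diagonal, modeled on the Dieudonn\'e--Morse example $(\omega_1+1)\times\omega_1$, is the strategy of~\cite{EK}; Kojman applies it to $X\times X'$ in~\cite[Proposition~4.2]{KojmanBox}. Lemma~\ref{lem:limit} is a standard observation, also used in~\cite{EK}. The map $\rho$ comes from the usual argument that $\pcf$ is transitive; see~\cite{AM}, and~\cite{Gilton} for pcf from the Tukey point of view. Lemma~\ref{lem:interleave} is a common form of the interleaving in~\cite{EK} and the reflection arguments of~\cite{Hart,Kojman,EKLM}; compare~\cite[Lemma~3.8]{KojmanScale}. Lemma~\ref{lem:partition} is the ultraparacompactness of $X'$ \cite{Rudin,EKLM}, proved by running Rudin's descent of length $\omega_1$ one point at a time. Our contribution is the closed set $G$ of Proposition~\ref{prop:nec}, which removes the two scales, and the use of the same two tools in both directions.

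\section{Notation and background}

Fix $\mu$ and $\delta$ as in Theorem~\ref{thm:main}, and let $R=\Reg\cap(\mu,\delta)$. Since $\delta$ is a limit cardinal, $R$ contains $\mu^+$ and is cofinal in $\delta$.

\subsection{Products and Rudin spaces}

Inequalities, maxima, suprema, and ordinal sums of functions are taken coordinatewise. The least size of a cofinal subset of $\prod A$ is $\cf(\prod A)$.

We write $X$ and $X'$ for $X(\mu,\overline\kappa)$ and $X'(\mu,\overline\kappa)$. The sets
\[
(h,t]=\{y\in X':h<y\leq t\}\qquad(h<t)
\]
form a neighborhood base at $t\in X'$. The supremum of countably many functions $h<t$ is again below $t$, so countable intersections of open sets are open.

If $C\subseteq R$ is countable and cofinal in $\delta$, then $X(\mu,C)$ is the space whose coordinates are indexed by $C$, with $\kappa_c=c$. It is homeomorphic to a closed subspace of every $X(\mu,\overline\kappa)$. To see this, choose distinct $n_c<\omega$ with $c\leq\kappa_{n_c}$, and take the points $x$ with $x(n_c)\leq c$ for $c\in C$ and $x(n)=\mu^+$ for all other $n$.

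\subsection{Pcf background}

For a set $A$ of regular cardinals, $\pcf A$ is the set of cofinalities $\cf(\prod A/U)$, where $U$ is an ultrafilter on $A$. Principal ultrafilters show that $A\subseteq\pcf A$, and $\pcf A$ increases with $A$.

For a singular cardinal $\nu$ of countable cofinality, $\PP(\nu)$ is the set of cofinalities $\cf(\prod A/U)$ in which $A\subseteq\Reg\cap\nu$ is countable and cofinal in $\nu$, and $U$ contains no bounded subset of $\nu$. Any bounded part of $A$ may be discarded without changing this cofinality. By definition, $\pp(\nu)=\sup\PP(\nu)$. (Defining $\PP(\nu)$ by true cofinalities modulo ideals gives the same set, since an ideal can be extended to a maximal one.)

We quote two theorems of Shelah, both of which also appear among the preliminaries of~\cite{EK}.

\begin{itemize}
\item \emph{The pcf theorem} \cite{Shelah,AM}. If $A$ is a nonempty countable set of uncountable regular cardinals, then $\pcf A$ has a maximum, and $\max\pcf A=\cf(\prod A)$.
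\item \emph{No Holes} \cite[Chapter~II, 2.3]{Shelah}; see also \cite[\S1.4]{Eisworth}. If $\lambda\in\PP(\nu)$ and $\theta$ is regular with $\nu<\theta\leq\lambda$, then $\theta\in\PP(\nu)$.
\end{itemize}

\section{Proof of the characterization}

We prove $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$. The first implication is a matter of definitions.

\begin{lemma}\label{lem:limit}
If $A\subseteq R$ is countable and $\lambda\in\pcf A\setminus A$, then $\lambda\in\PP(\nu)$ for some cardinal $\nu$ of countable cofinality with $\mu<\nu\leq\sup A$. In particular, \textup{(3)} implies \textup{(2)}.
\end{lemma}

\begin{proof}
Let $\lambda=\cf(\prod A/U)$ and let $\nu$ be least with $A\cap\nu\in U$. As $U$ is nonprincipal, $\nu$ is a limit ordinal. By minimality, $U$ contains no bounded subset of $\nu$. Hence $A\cap\nu$ is cofinal in $\nu$, and the restriction of $U$ to it witnesses $\lambda\in\PP(\nu)$. If (3) holds and $\sup A<\delta$, it follows that every member of $\pcf A$ is below $\delta$.
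\end{proof}

The next two lemmas serve both of the remaining implications.

\begin{lemma}\label{lem:map}
If $A,B\subseteq R$ are countable and $B\subseteq\pcf A$, then there is a monotone map $\rho:\prod A\to\prod B$ with cofinal range. Consequently, $\cf(\prod B)\leq\cf(\prod A)$.
\end{lemma}

\begin{proof}
For $b\in B$, take an ultrafilter $U_b$ on $A$ and a sequence $\langle f^b_\alpha:\alpha<b\rangle$ in $\prod A$ which is strictly increasing and cofinal modulo $U_b$. The formula
\[
\rho(f)(b)=\min\{\alpha<b:f\leq_{U_b}f^b_\alpha\}
\]
defines a monotone map. Given $g\in\prod B$, the function $f=\sup_{b\in B}f^b_{g(b)}$ lies in $\prod A$ because $B$ is countable, and $\rho(f)\geq g$. Thus $\rho$ sends cofinal sets to cofinal sets.
\end{proof}

\begin{lemma}\label{lem:interleave}
Let $t\in X'$, $\theta\in R$, and $I=\{n:\cf(t(n))<\theta\}$. Assume that $\prod_{n\in I}t(n)$ has a cofinal subset of size at most $\theta$. Let $E_0,E_1\subseteq X$, and assume that for every $h<t$ each $E_i$ contains a point of $(h,t]$ that is strictly below $t$ at all coordinates outside $I$. Then $\cl_XE_0\cap\cl_XE_1\neq\emptyset$.
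\end{lemma}

\begin{proof}
Let $\langle g_\xi:\xi<\theta\rangle$ list a cofinal subset of $\prod_{n\in I}t(n)$, with each member occurring cofinally often. By recursion on $\xi<\theta$, put
\[
h_\xi(n)=\begin{cases}
g_\xi(n)&\text{if }n\in I,\\
\sup\{e^i_\eta(n):\eta<\xi,\ i<2\}&\text{if }n\notin I,
\end{cases}
\]
and for $i<2$ choose $e^i_\xi\in E_i\cap(h_\xi,t]$ strictly below $t$ outside $I$. This is possible because $\cf(t(n))\geq\theta$ outside $I$, so that $h_\xi<t$.

Let $x(n)=t(n)$ for $n\in I$, and $x(n)=\sup_{\xi<\theta}h_\xi(n)$ for $n\notin I$. The latter is the supremum of a strictly increasing $\theta$-sequence. So all coordinates of $x$ have cofinality in $(\mu,\theta]$, and $x\in X$.

Let $h<x$. Since $\theta$ is regular and uncountable, $h\leq h_\xi$ outside $I$ for all large $\xi$. Also $h\leq h_\xi$ on $I$ for cofinally many $\xi$. For a $\xi$ with both properties, $e^0_\xi$ and $e^1_\xi$ lie in $(h,x]$. Thus $x$ is in both closures.
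\end{proof}

\subsection*{Sufficiency}

We first find cardinals $\theta$ to which Lemma~\ref{lem:interleave} applies for every $t$.

\begin{lemma}\label{lem:theta}
If \textup{(2)} holds, then for every $\sigma\in R$ there is $\theta\in R$ above $\sigma$ such that $\cf(\prod B)<\theta$ for all countable $B\subseteq R\cap\theta$.
\end{lemma}

\begin{proof}
Let $P$ be the union of the sets $\pcf A$, for nonempty countable $A\subseteq R\cap(\mu,\sigma]$. Such sets $A$ are closed under countable unions, so every countable $B\subseteq P$ is contained in a single $\pcf A$. By (2), no such $B$ is cofinal in $\delta$. Hence $R\not\subseteq P$, and we let $\theta=\min(R\setminus P)$. Then $\theta>\sigma$, since $A\subseteq\pcf A$.

No $\lambda\in P$ exceeds $\theta$. Otherwise Lemma~\ref{lem:limit} gives $\nu\in(\mu,\sigma]$ with $\lambda\in\PP(\nu)$, and No Holes gives $\theta\in\PP(\nu)\subseteq P$. Thus $P=R\cap\theta$. Given a countable $B\subseteq R\cap\theta$, take $A$ as above with $B\subseteq\pcf A$. By Lemma~\ref{lem:map} and the pcf theorem,
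\[
\cf\Bigl(\prod B\Bigr)\leq\cf\Bigl(\prod A\Bigr)=\max\pcf A<\theta.\qedhere
\]
\end{proof}

The following lemma, which needs no pcf theory, turns local separation into global separation.

\begin{lemma}\label{lem:partition}
Given $h_t<t$ for each $t\in X'$, there is a locally constant map $\tau:X'\to X'$ such that $x\in(h_{\tau(x)},\tau(x)]$ for all $x\in X'$.
\end{lemma}

\begin{proof}
For each $t\in\prod_n(\kappa_n+1)$, fix a set $S(t)$ of at most $\mu$ ordinals which contains a cofinal subset of $t(n)$ whenever $\cf(t(n))\leq\mu$, and contains the range of $h_t$ if $t\in X'$. Given $x\in X'$, define for $\xi<\omega_1$
\[
M_\xi=\{\kappa_n:n<\omega\}\cup\bigcup_{\eta<\xi}S(t_\eta),\qquad
t_\xi(n)=\min\{\alpha\in M_\xi:\alpha\geq x(n)\}.
\]
For each $n$ the ordinals $t_\xi(n)$ are nonincreasing in $\xi$, so they drop only finitely often. Hence there is a least $\xi<\omega_1$ with $t_{\xi+1}=t_\xi$. Let $\tau(x)=t=t_\xi$.

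Since $S(t)\subseteq M_{\xi+1}$, the set $S(t)$ misses every interval $[x(n),t(n))$. If we had $\cf(t(n))\leq\mu$, then $x(n)<t(n)$ and $S(t)$ would meet this interval. So $t\in X'$. Now $h_t(n)\in S(t)$ and $h_t(n)<t(n)$, whence $h_t<x\leq t$.

Finally, $|M_{\xi+1}|\leq\mu$, so $g(n)=\sup(M_{\xi+1}\cap x(n))$ defines a function $g<x$. If $y\in(g,x]$, then $M_{\xi+1}$ misses every $[y(n),x(n))$. By induction on $\eta\leq\xi+1$, the points $x$ and $y$ produce the same $M_\eta$ and $t_\eta$. Therefore $\tau(y)=\tau(x)$.
\end{proof}

\begin{proposition}
If \textup{(2)} holds, then $X=X(\mu,\overline\kappa)$ is normal.
\end{proposition}

\begin{proof}
Let $F_0,F_1$ be disjoint closed subsets of $X$. Suppose that some $t\in X'$ lies in the $X'$-closure of both. The space $X$ is the union of the sets
\[
X_m=\{x\in X:\cf(x(n))<\kappa_m\text{ for all }n\}\qquad(m<\omega).
\]
Since countable intersections of open sets are open, for $i<2$ there is $m_i$ such that $t$ is in the closure of $E_i=F_i\cap X_{m_i}$. Take $\theta$ above $\kappa_{m_0}$ and $\kappa_{m_1}$ as in Lemma~\ref{lem:theta}, and put
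\[
I=\{n:\cf(t(n))<\theta\},\qquad B=\{\cf(t(n)):n\in I\}.
\]
Fix increasing cofinal maps $c_n:\cf(t(n))\to t(n)$. As $f$ ranges over a cofinal subset of $\prod B$, the functions $n\mapsto c_n(f(\cf(t(n))))$ are cofinal in $\prod_{n\in I}t(n)$, because $I$ is countable and the members of $B$ are uncountable and regular. So this product has a cofinal subset of size less than $\theta$. Moreover, a point of $E_i$ differs from $t$ at every $n\notin I$, since the cofinalities differ. Lemma~\ref{lem:interleave} now yields a point of $F_0\cap F_1$, a contradiction.

Thus for each $t\in X'$ we can choose $h_t<t$ so that $(h_t,t]$ meets at most one of $F_0,F_1$. With $\tau$ as in Lemma~\ref{lem:partition}, the set
\[
\{x\in X:(h_{\tau(x)},\tau(x)]\cap F_0\neq\emptyset\}
\]
is clopen in $X$, contains $F_0$, and misses $F_1$.
\end{proof}

\subsection*{Necessity}

It remains to show that the failure of (3) destroys normality.

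\begin{proposition}\label{prop:nec}
If $\nu\in(\mu,\delta)$ is a cardinal of countable cofinality and $\pp(\nu)\geq\delta$, then $X(\mu,\overline\kappa)$ is not normal.
\end{proposition}

\begin{proof}
Take any countable $B\subseteq\Reg\cap(\nu,\delta)$ cofinal in $\delta$. By No Holes, each $b\in B$ is in $\PP(\nu)$, so $b\in\pcf A_b$ for a countable $A_b\subseteq\Reg\cap(\mu^+,\nu)$. Put $A=\bigcup_{b\in B}A_b$ and $C=A\cup B$. Then $B\subseteq\pcf A$, and Lemma~\ref{lem:map} gives a monotone $\rho:\prod A\to\prod B$ with cofinal range.

It is enough to show that $X=X(\mu,C)$ is not normal, since this space embeds as a closed subspace of $X(\mu,\overline\kappa)$. Write functions on $C$ as pairs, with the $A$-part first, and let $\Delta=(\Delta_A,\Delta_B)$ be the identity function on $C$. Define
\begin{align*}
F&=\{(y,z)\in X:y=\Delta_A\},\\
G&=\{(y,z)\in X:\rho(f)\leq z\text{ for all }f<y\}.
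\end{align*}
The set $F$ is closed. So is $G$, since for each $f\in\prod A$ the condition ``$f<y$ and $\rho(f)\not\leq z$'' defines an open set. If $(\Delta_A,z)$ were in $G$, then $z$ would bound the range of $\rho$. This would force $z=\Delta_B$, whose values have cofinalities unbounded in $\delta$, contrary to $(\Delta_A,z)\in X$. Hence $F\cap G=\emptyset$.

Let $V\supseteq F$ be open in $X$. We check that $G\cap\prod C$ and $V\cap\prod C$ are both cofinal in $\prod C$. Note that adding $\mu^+$ to every coordinate of a member of $\prod C$ gives a larger member of $X\cap\prod C$. Fix $(f,g)\in\prod C$.
\begin{itemize}
\item Put $y=f+\mu^+$. By monotonicity, $(y,\max\{g,\rho(y)\}+\mu^+)\in G$.
\item Put $z=g+\mu^+$. As $\sup A<\delta$, we have $(\Delta_A,z)\in F\subseteq V$. As $V$ is open, $(f'+\mu^+,z)\in V$ for some $f'\geq f$ in $\prod A$.
\end{itemize}
Both points lie in $\prod C$ and are strictly above $(f,g)$. Lemma~\ref{lem:interleave}, with $t=\Delta$ and $\theta=\mu^+$ (so that $I=\emptyset$), now shows that $\cl_XV$ meets $G$. Therefore $F$ and $G$ have no disjoint open neighborhoods.
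\end{proof}

This establishes $(1)\Rightarrow(3)$, and Theorem~\ref{thm:main} follows.

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{Eisworth} T. Eisworth, \emph{The pseudopower dichotomy}, J. Symbolic Logic \textbf{88} (2023), 1655--1681.

\bibitem{EK} T. Eisworth and M. Kojman, \emph{Normality in generalized Rudin spaces}, preprint, 2026, arXiv:2611.15840.

\bibitem{EKLM} T. Eisworth, M. Kojman, C. Lambie-Hanson, and P. Marun, \emph{The topology of Rudin-type spaces}, manuscript, 2026; cited as described in \cite{EK,KojmanScale,KojmanBox}.

\bibitem{Gilton} T. Gilton, \emph{PCF theory and the Tukey spectrum}, arXiv:2211.13361.

\bibitem{Hart} K. P. Hart, \emph{Strong collectionwise normality and M. E. Rudin's Dowker space}, Proc. Amer. Math. Soc. \textbf{83} (1981), 802--806.

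\bibitem{Kojman} M. Kojman, \emph{Rudin-type Dowker spaces}, Topology Proc. \textbf{67} (2026), 13--20.

\bibitem{KojmanScale} M. Kojman, \emph{There are Rudin Dowker spaces on every successor of a singular cardinal of countable cofinality}, preprint, 2026, arXiv:2612.00267.

\bibitem{KojmanBox} M. Kojman, \emph{Countable box powers of Rudin spaces}, preprint, 2026, arXiv:2612.00275.

\bibitem{Rudin} M. E. Rudin, \emph{A normal space $X$ for which $X\times I$ is not normal}, Fund. Math. \textbf{73} (1971), 179--186.

\bibitem{Shelah} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
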